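\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Front delays and the onset of acceleration in reaction diffusion equations with anomalous diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

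\begin{abstract}
We study the degenerate monostable equation $u_t+(-\Delta)^su=u^\beta g(u)$, $s\in(\frac12,1)$, for front like data on the line and for compactly supported data in any dimension. The level sets are known to accelerate when $\beta<\gamma:=\frac{2s}{2s-1}$, while traveling fronts exist when $\beta\ge\gamma$. For every $\beta\ge\gamma$ we find the second term in the position of the level sets, with its constant. When $\beta>\gamma$ they lag behind the minimal front by a multiple of $t^{2-2s}$. At the threshold $\beta=\gamma$ there are three regimes, and all of them occur. A pushed front gives a delay of order $t^{1-\delta}$, with an exponent depending on the speed $c_*$. Pulled and borderline fronts give the delays $\frac{2\pi^2c_*}{2s-1}\frac{t}{\ln^2t}$ and $\frac{\pi^2c_*}{2(2s-1)}\frac{t}{\ln^2t}$. We also describe how acceleration sets in when $\beta$ is slightly less than $\gamma$. The speed starts to grow when $\ln t$ is of order $(\gamma-\beta)^{-1}$ in the pushed regime. In the other two regimes the delay turns into an advance when $\ln t$ is of order $(\gamma-\beta)^{-1/3}$, and the crossover is given by the principal eigenvalue of an Airy operator.
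\end{abstract}

\tableofcontents

\section{Introduction}

For the classical equation $u_t=\Delta u+f(u)$ with a monostable $f$, the position of an invasion is known very precisely. Localized data spread at the minimal speed $c_*$ of traveling fronts \cite{AW}. The next term depends on what drives the front \cite{Stokes}. On the line, the solution stays at a bounded distance from $c_*t$ when the front is pushed by its bulk \cite{Rothe}, and it has a logarithmic delay when the front is pulled by its tail \cite{Bramson}. In higher dimensions curvature adds another logarithm \cite{Gartner}.

This paper deals with the corresponding questions for
\begin{equation}\label{eq}
\begin{cases}
u_t+(-\Delta)^su=f(u), & t>0,\ x\in\R^N,\\
u(0,x)=u_0(x), & x\in\R^N.
\end{cases}
\end{equation}
Here long jumps can make the invasion accelerate. For a KPP nonlinearity the level sets move exponentially fast \cite{CR}. When $f(u)\asymp u^\beta$ near $0$ with $\beta>1$, Gui and Huan \cite{GH} showed that fronts exist exactly when $\frac{\beta}{2s(\beta-1)}\le1$; see also \cite{FQ,BC}, and \cite{AC} for integrable kernels. In the opposite case, Coville, Gui and Zhao \cite{CGZ} bounded the position of the level sets by $Ct^{\frac{\beta}{2s(\beta-1)}}$. Zhang and Zlato\v s \cite{ZZ} proved the matching lower bound in every dimension; see also \cite{BCL}.

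Two parts of this picture have remained vague. Where fronts exist, and in particular on the threshold $\frac{\beta}{2s(\beta-1)}=1$, we know of no description of the level sets beyond the linear order. It is also not known how linear propagation turns into acceleration when the threshold is crossed. Our purpose is to answer both questions.

\subsection{Main Results}

The threshold is present when $s\in(\frac12,1)$, which we assume throughout. We set
\[
p:=2s-1\in(0,1),\qquad \gamma:=\frac{2s}{2s-1}=1+\frac1p .
\]
The operator $(-\Delta)^s$ has symbol $|\xi|^{2s}$ and kernel $J(\xi)=C_{N,s}|\xi|^{-N-2s}$. We put $\kappa:=C_{1,s}/2s$, so that $\int_{\{\xi_1>y\}}J=\kappa y^{-1-p}$ for $y>0$ in every dimension.

\begin{assumption}[Degenerate monostable nonlinearity]\label{a1}
$f(u)=f_\beta(u):=u^\beta g(u)$, where $\beta>2$, $g\in C^2([0,1])$, $g>0$ on $[0,1)$ and $g(1)=0>g'(1)$.
\end{assumption}

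\begin{assumption}[Front like or localized initial datum]\label{a2}
The datum $u_0:\R^N\to[0,1]$ is uniformly continuous, and one of the following holds for some $R_0>0$.
\begin{itemize}
\item[(F)] $N=1$, $\liminf_{x\to-\infty}u_0>0$, and $u_0(x)=0$ for $x\ge R_0$. We then write $\varrho=x$.
\item[(L)] $N\ge1$, $u_0(x)=0$ for $|x|\ge R_0$, and $u(t,\cdot)\to1$ locally uniformly. We then write $\varrho=|x|$.
\end{itemize}
\end{assumption}

For $\lambda\in(0,1)$, the boundary of the super level set of height $\lambda$ lies between
\[
x^-_\lambda(t):=\inf\{\varrho\,|\,u(t,x)\le\lambda\}\qquad\text{and}\qquad x^+_\lambda(t):=\sup\{\varrho\,|\,u(t,x)\ge\lambda\}.
\]
A \emph{front} is a pair $(c,U)$ with $U$ nonincreasing and
\begin{equation}\label{tw}
cU'-(-\Delta)^sU+f(U)=0\ \text{ in }\R,\qquad U(-\infty)=1,\quad U(+\infty)=0.
\end{equation}
For $\beta\ge\gamma$ we let $r:=g(0)$ if $\beta=\gamma$ and $r:=0$ if $\beta>\gamma$, and we define
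\[
c_\flat:=\inf_{A>0}\frac{\kappa+rA^\gamma}{pA}=\frac{\kappa(1+p)}{p}\Big(\frac r{\kappa p}\Big)^{\frac p{1+p}}.
\]
This number plays the role of the linear speed, although $f'(0)=0$.

\begin{prop}[The minimal front]\label{pfront}
Let $\beta\ge\gamma$. There is a front $(c_*,U)$ of minimal speed, with $c_*>0$ and $c_*\ge c_\flat$. Let $a$ be the smallest positive root of $c_*pa=\kappa+ra^\gamma$. For some $\nu>0$, one of the following holds as $y\to+\infty$.
\begin{itemize}
\item \emph{Pushed case:} $c_*>c_\flat$ and $U(y)=ay^{-p}(1+O(y^{-\nu}))$.
\item \emph{Pulled case:} $c_*=c_\flat$ and $U(y)=ay^{-p}\big(1+\frac{2+o(1)}{\ln y}\big)$.
\item \emph{Borderline case:} $c_*=c_\flat$ and $U(y)=ay^{-p}(1+O(y^{-\nu}))$.
\end{itemize}
The front is pushed if $\beta>\gamma$. If $\beta=\gamma$, all three cases occur for every $s$ and every value of $g(0)$.
\end{prop}

In the pushed case the delay is expressed through the exponents
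\[
\mu:=\frac{r\gamma a^{1/p}}{c_*}\in[0,p),\qquad \delta:=p-\mu,
\]
and two positive constants. The first constant, $\chi$, measures how the speed responds to a perturbation of the tail. It is such that
\begin{equation}\label{chi}
c_*\Phi'-(-\Delta)^s\Phi+f'(U)\Phi=-\chi U'
\end{equation}
has a bounded solution with $\Phi(y)=y^{-\mu}(1+O(y^{-\nu}))$ at $+\infty$; see Claim \ref{ccorr}. The second constant, $b$, contains the geometry. For $\zeta\in(0,1]$ and $|e|=1$, let
\[
S(\zeta):=\kappa\zeta^{-1-p}\ \text{ in case (F)},\qquad S(\zeta):=\int_{|\xi|<1-\zeta}J(e-\xi)\,d\xi\ \text{ in case (L)},
\]
and let $D(\zeta):=\kappa\zeta^{-1-p}-S(\zeta)\ge0$. We define $H$ and $b$ by (see Claim \ref{cout})
\begin{equation}\label{H}
-c_*H'=rH^\gamma+S\ \text{ in }(0,1],\quad H(1)=0,\qquad b:=\lim_{\zeta\to0}\zeta^\mu\big(a\zeta^{-p}-H(\zeta)\big).
\end{equation}

\begin{theorem}[Algebraic delay]\label{t1}
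Let Assumptions \ref{a1} and \ref{a2} hold with $\beta\ge\gamma$, and suppose that the minimal front is pushed. There is $\eps>0$ such that, for every $\lambda\in(0,1)$,
\[
x^\pm_\lambda(t)=c_*t-K_*t^{1-\delta}+O(t^{1-\delta-\eps}),\qquad K_*:=\frac{\chi\, b}{(1-\delta)c_*^\delta}>0 .
\]
If $\beta>\gamma$, then $1-\delta=2-2s$ and $b=\frac1{c_*}\big(\frac\kappa p+\int_0^1D\big)$.
\end{theorem}

For $\beta>\gamma$, the ratio of the delays in cases (L) and (F) therefore tends to $1+\frac p\kappa\int_0^1D$, whatever $f$ is. When $N=1$ this number is $2-2^{-p}$.

\begin{theorem}[Almost linear delay]\label{t2}
Let Assumptions \ref{a1} and \ref{a2} hold with $\beta=\gamma$, and suppose that $c_*=c_\flat$. For every $\lambda\in(0,1)$,
\[
x^\pm_\lambda(t)=c_*t-\Big(\frac{2\Lambda c_*}{2s-1}+o(1)\Big)\frac t{\ln^2t},\qquad
\Lambda=\begin{cases}\pi^2&\text{in the pulled case,}\\ \pi^2/4&\text{in the borderline case.}\end{cases}
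\]
\end{theorem}

These two theorems cover the whole range $\beta\ge\gamma$. They show that $u(t,x)\to0$ whenever $\varrho\ge c_*t-O(1)$, so that no fixed translate of the minimal front attracts the solution. This differs from the pushed case of the classical equation, and from the bistable case of \eqref{eq} on the line \cite{AK}.

Our last result crosses the threshold. We fix $g$ and $u_0$, and observe at a large time $T$ the solution with an exponent $\beta_T\to\gamma$.

\begin{theorem}[Onset of acceleration]\label{t3}
Let Assumptions \ref{a1} and \ref{a2} hold for $\beta=\gamma$, and let $c_*$ and $c_\flat$ be the speeds for this exponent. Let $x_\lambda^\pm(T)$ refer to the solution of \eqref{eq} with $f=f_{\beta_T}$. The following holds as $T\to\infty$, for every $\lambda\in(0,1)$.
\begin{itemize}
\item[(i)] If $\beta_T\le\gamma$ and $(\gamma-\beta_T)\ln T$ is bounded, then
\[
x^\pm_\lambda(T)=(1+o(1))\max\Big\{c_*T,\ c_\flat T^{\frac{\beta_T}{2s(\beta_T-1)}}\Big\}.
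\]
\item[(ii)] If $c_*=c_\flat$ and $(\gamma-\beta_T)\ln^3T\to\varkappa\in\R$, then
\[
x^\pm_\lambda(T)=c_*T-\Big(\frac{2\Lambda(\varkappa)c_*}{2s-1}+o(1)\Big)\frac T{\ln^2T}.
\]
Here $\Lambda(\varkappa)$ is the principal eigenvalue of
\begin{equation}\label{airy}
-\varphi''-\mathfrak pZ\varphi=\Lambda\varphi\ \text{ for }0<Z<1,\qquad \mathfrak p:=\frac{p^3\varkappa}{2(1+p)},
\end{equation}
with $\varphi(1)=0$, and with $\varphi(0)=0$ in the pulled case and $\varphi'(0)=0$ in the borderline case.
\end{itemize}
\end{theorem}

By (i), a pushed invasion keeps the speed $c_*$ until $(\gamma-\beta)\ln t$ reaches $\frac{1+p}{p^2}\ln\frac{c_*}{c_\flat}$. It then follows the power law of \cite{CGZ}, with prefactor $c_\flat$. In (ii), $\Lambda(\varkappa)$ is decreasing and vanishes at $\varkappa_0=\frac{9(1+p)j^2}{2p^3}$. Here $j$ is the first positive zero of the Bessel function of order $\frac13$ (pulled case) or $-\frac13$ (borderline case). The delay thus becomes an advance when $(\gamma-\beta)\ln^3t$ passes $\varkappa_0$.

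\subsection{Further comments}

The mechanism is the following. Far ahead of the interface, $u$ grows by reaction and by direct jumps from the invaded region. For a front, the amplitude $A=y^pU$ therefore approximately solves
\[
c\,\frac{dA}{dz}=cpA-\kappa-rA^\gamma,\qquad z=\ln y .
\]
Building the tail at distance $y$ takes a time of order $y$. So at time $t$ the solution lacks the part of the tail beyond $z\approx\ln t$. In the pushed case $a$ is a hyperbolic equilibrium, and the loss of speed is a power of $t$. When $c_*=c_\flat$ it is a saddle-node, and the speed adjusts so that the passage through the bottleneck has length $\ln t$.

Several ideas come from earlier work. Approximating the far field by an ordinary differential equation in time goes back to \cite{AC,CGZ}. The bottleneck is the one found by Brunet and Derrida \cite{BD} for the KPP equation with a cut-off, and justified in \cite{DPK}. In our problem there is no cut-off, and the finite age of the solution plays its role. The three cases have a classical counterpart \cite{AHR,Giletti}, and Airy operators are known to govern KPP fronts in slowly varying environments \cite{MZ}. The algebraic delay closest to ours in the literature is that of Du and Ni \cite{DN}, who obtained the order of the delay of the free boundary in a nonlocal KPP model with a heavy-tailed kernel. The existence of fronts and of a critical speed is not new \cite{GH,FQ}. We construct the minimal front again, by the usual approximation with ignition nonlinearities, because we need its exact tail.

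Our results concern the position of the level sets. We do not prove that the profile of $u$ converges to $U$ in a moving frame.

Section \ref{s2} collects preliminary estimates and Section \ref{s3} studies the minimal front. Theorem \ref{t1} is proved in Section \ref{s4}, and Theorems \ref{t2} and \ref{t3} in Section \ref{s5}. Section \ref{s6} shows that $c_*$ is minimal and that the three cases occur; these facts are not used before.

\section{Preliminary estimates}\label{s2}

The positive constants $C$ and $c_1$ may change from line to line, and the small exponent $\nu>0$ may decrease finitely many times. We set $f=0$ on $(-\infty,0)$, and extend $g$ beyond $1$ as a $C^2$ function with bounded support. For $\beta\ge\gamma$, the function $f$ is convex near $0$ and
\begin{equation}\label{fexp}
f'(u)=r\gamma u_+^{1/p}+O(|u|^{1/p+\nu}),\qquad |f''(u)|\le C|u|^{\gamma-2}.
\end{equation}
If $\beta=\gamma$, the error term is $O(|u|^\gamma)$. We write $L_N=-(-\Delta)^s$ in $\R^N$, $L=L_1$, and $\cP[w]=w_t-L_Nw-f(w)$. We fix a smooth nondecreasing function $Y=Y(y)$ with $Y=1$ for $y\le0$ and $Y=y$ for $y\ge2$.

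Let $0\le\alpha<1$. Splitting the integral at $|\xi|=(1+|y|)/2$, we see that
\begin{equation}\label{sym}
\phi=0\text{ on }(-\infty,0],\quad|\phi^{(j)}|\le AY^{-\alpha-j}\ (j\le2)\quad\Longrightarrow\quad|L\phi|\le CA(1+|y|)^{-1-p-\alpha}.
\end{equation}
In particular $|L(Y^{-\alpha})|\le C(1+|y|)^{-1-p}$. If $\alpha>0$, then also $L(Y^{-\alpha})\sim L\mathbf 1_{(-\infty,0)}=\kappa y^{-1-p}$ at $+\infty$.

Let $\Psi_A:=\min\{1,Ay_+^{-p}\}$. At any point where $\Psi_A<1$, it is touched from above by $\mathbf 1_{y<0}+Ay^{-p}\mathbf 1_{y>0}$. By homogeneity, $L\Psi_A\le(\kappa+C\Psi_A)y^{-1-p}$ at such a point, and hence
\begin{equation}\label{barrier}
c\Psi_A'+L\Psi_A+f(\Psi_A)\le y^{-1-p}\Big(-cpA+\kappa+C\Psi_A+A^\gamma\frac{f(\Psi_A)}{\Psi_A^\gamma}\Big).
\end{equation}

\subsection{Comparison and rough bounds}

We use the following facts from \cite[Sections 1 and 2]{ZZ}. The solution of \eqref{eq} is classical for $t>0$, and the comparison principle holds. Moreover, for a monostable $f$ and $\theta\in(0,1)$ there is $R$ such that, if $u_0\ge\theta$ on the ball $B_R$, then $\liminf_{t\to\infty}t^{-1}\inf\{|x|\,|\,u(t,x)\le\lambda\}>0$ for all $\lambda\in(0,1)$.

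\begin{lemma}\label{lcomp}
Let $v,w$ be bounded and continuous on $[T_0,T_1]\times\R^N$, with $\limsup_{|x|\to\infty}\sup_t(v-w)\le0$. Assume that $v\le w$ at $t=T_0$ and outside a set $\cO$. Assume that at each point of $\cO$, either $\cP[v]\le0\le\cP[w]$ classically, or $v-w$ has a convex corner in $x$. Then $v\le w$.
\end{lemma}

\begin{proof}
Let $m>\|f'\|_\infty$. A positive maximum of $e^{-mt}(v-w)$ would be attained in $\cO$ and not at a corner. At that point $m(v-w)\le f(v)-f(w)$, which is impossible.
\end{proof}

\begin{lemma}\label{lrough}
Let Assumptions \ref{a1} and \ref{a2} hold.
\begin{itemize}
\item[(a)] There is $c_0>0$ such that $1-u(t,x)\le Ct^{-1-p}$ for $t\ge1$ and $\varrho\le c_0t$.
\item[(b)] Let $v\le1$ be bounded, with $v_t-L_Nv\le C_0v_+^\gamma$ and $v(0,\cdot)=u_0$. Then $v(t,x)\le Ct\varrho^{-1-p}$ for $\varrho\ge C(1+t)$, where $C$ depends only on $C_0,R_0,s,N$.
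\end{itemize}
\end{lemma}

\begin{proof}
(a) By the result just quoted, applied to translates in case (F), we have $u\ge\frac12$ on $\{\varrho\le2c_0t\}$ for some $c_0>0$ and large $t$. Choose $m>0$ with $f(u)\ge m(1-u)$ on $[\frac12,1]$. Then $(\partial_t-L_N+m)(1-u)\le m\mathbf 1_{\{\varrho>2c_0t\}}$. We apply Duhamel's formula on $[\frac34t,t]$. The heat kernel at time $\tau$ has mass at most $C\tau t^{-1-p}$ outside $B_{c_0t/2}$, and (a) follows.

(b) We have $v\le e^{t(L_N+C_0)}u_0$, which tends to $0$ as $\varrho\to\infty$. By \eqref{barrier} and Lemma \ref{lcomp}, both applied with the nonlinearity $C_0v_+^\gamma$, we get $v\le\Psi_1(x\cdot e-\bar ct-R_0)$ for some $\bar c$. Here $e$ is any unit vector in case (L), and $e=1$ in case (F). Now let $R:=\varrho(x_0)\ge C(1+t)$. In $[0,t]\times B_{R/2}(x_0)$ we have $v_\tau-L_Nv\le CR^{-1-p}$. Take a smooth $\phi\ge0$ with $\phi(0)=0$ and $\phi=1$ outside $B_{1/2}$. Comparison with $\phi((x-x_0)/R)+C\tau R^{-1-p}$ gives the bound at $(t,x_0)$.
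\end{proof}

\subsection{Two kernels}

The heat kernel $P_\tau$ of $L$ satisfies $P_\tau(y)\asymp\tau(\tau^{1/2s}+|y|)^{-1-2s}$ and $|P_\tau'|\le C\tau^{-1/2s}P_\tau$. For $m>0$, the bounded solution of $m\phi-c\phi'-L\phi=F$ is $G_m*F$, where
\[
G_m(y):=\int_0^\infty e^{-m\tau}P_\tau(y+c\tau)\,d\tau>0.
\]
Since $2s>1$, the norm $\|G_m'\|_{L^1}$ is bounded independently of $c$. For $R\ge0$,
\begin{equation}\label{Gm}
\int_{|y|>R}(G_m+|G_m'|)\le C(1+R)^{-1-p},\qquad\int_{y<-R}G_m\ge c_1(1+R)^{-1-p}.
\end{equation}
So convolution with $G_m$ or $G_m'$ preserves bounds by multiples of $(1+y_\pm)^{-\alpha}$, for $0\le\alpha\le1+p$. Also $G_m*F\in C^2_b$ if $F$ is bounded and Lipschitz.

For $c>0$, let $G_0$ have Fourier transform $(c+i\sgn(\xi)|\xi|^p)^{-1}$. This symbol is of order $-p$ at infinity. Near $0$ it equals $c^{-1}-ic^{-2}\sgn(\xi)|\xi|^p$ up to a symbol of order $2p$. Moreover $-i\sgn(\xi)|\xi|^p$ is the transform of $L\mathbf 1_{(-\infty,0)}=\kappa\sgn(y)|y|^{-1-p}$. The usual dyadic decomposition therefore gives $|G_0|\le C|y|^{p-1}$ for $|y|\le1$, $\int G_0=1/c$, and
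\begin{equation}\label{G0}
G_0(y)=\kappa c^{-2}\sgn(y)|y|^{-1-p}+O(|y|^{-1-2p}),\qquad G_0'(y)=O(|y|^{-2-p})\qquad(|y|\ge1).
\end{equation}
Convolution with $G_0$ preserves bounds by multiples of $(1+|y|)^{-1-\alpha}$, for $0<\alpha\le p$. Finally,
\begin{equation}\label{rep}
\phi\in C_b^2,\quad F:=-c\phi'-L\phi\in L^1\quad\Longrightarrow\quad-\phi'=G_0*F .
\end{equation}
Indeed, $\phi'+G_0*F$ is bounded and its Fourier transform is supported at $0$, so it is constant. The constant is $0$ because $\phi$ is bounded and $G_0*F\in L^1$.

\subsection{The effect of curvature}

In case (L), let $\phi:\R\to\R$ be Lipschitz with $\phi'\in L^1$, and $C^2$ near $\varrho=|x|>0$. Put $\xi_1=\xi\cdot x/|x|$. Writing $\phi(|x+\xi|)-\phi(\varrho+\xi_1)$ as an integral of $\phi'$, we obtain
\begin{equation}\label{E}
\cE[\phi]:=L_N[\phi(|\cdot|)](x)-L\phi(\varrho)=\int_\R\phi'(R)\cK(\varrho,R)\,dR,\qquad
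\cK(\varrho,R):=\int_{\{\varrho+\xi_1<R<|x+\xi|\}}J(\xi)\,d\xi.
\end{equation}
For $0<R<\varrho$ we have $\cK(\varrho,R)=\varrho^{-1-p}D(1-R/\varrho)$. In case (F) we set $\cE=\cK=0$.

\begin{lemma}\label{lcurv}
We have $\cK\le C\varrho^{-1}|\varrho-R|^{-p}$, and $|\partial_R\cK|\le C\varrho^{-1}(\varrho-R)^{-1-p}$ for $R<\varrho$. In particular $D\le C\zeta^{-p}$ and $|D'|\le C\zeta^{-1-p}$.
\end{lemma}

\begin{proof}
Let $d=|\varrho-R|$. The domain of integration lies in $\{|\xi|\ge d\}$, so the first bound is clear if $d\ge\varrho/2$. If $d<\varrho/2$, the part $|\xi|\ge\varrho/4$ contributes $O(\varrho^{-1-p})$. On the remaining part, writing $\xi=(\xi_1,\xi')$, we have $0<R-\varrho-\xi_1<|\xi'|^2/\varrho$. Its contribution is at most
\[
C\varrho^{-1}\int_{\R^{N-1}}|\xi'|^2(d+|\xi'|)^{-N-2s}d\xi'=C\varrho^{-1}d^{-p}.
\]
For the second bound we use the classical identity (Euler's transformation of ${}_2F_1$)
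\[
\int_{\mathbb S^{N-1}}|e-\rho e'|^{-N-2s}de'=(1-\rho^2)^{-1-2s}\int_{\mathbb S^{N-1}}|e-\rho e'|^{2s+2-N}de',\qquad 0\le\rho<1.
\]
The last integral is Lipschitz in $\rho\in[0,1]$. Hence $\zeta^{2+p}D'(\zeta)$ is Lipschitz on $[0,1]$, and it vanishes at $0$ since $D=O(\zeta^{-p})$. This settles $0<R<\varrho$. For $R\le0$ we have $\cK=\kappa(\varrho-R)^{-1-p}$.
\end{proof}

As a consequence, for any $X\in\R$,
\begin{equation}\label{Erough}
|\phi'(X+y)|\le C(1+|y|)^{-1-p}\ \text{ for all }y\quad\Longrightarrow\quad|\cE[\phi]|\le C\varrho^{-1}Y(\varrho-X)^{-p}.
\end{equation}

\section{The minimal front and its tail}\label{s3}

Let $\beta\ge\gamma$. Take a smooth nondecreasing $\vartheta$ which vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $n\ge8$ set $f^{(n)}(u):=\vartheta(nu)f(u)$. These ignition nonlinearities are uniformly Lipschitz, and for them we put $r=0$. We normalise all fronts by $U(0)=\frac12$ and write $V=-U'$.

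\begin{claim}\label{ctail}
Let $(c,U)$ be a front with $c>0$, for $f$ or for one of the $f^{(n)}$, also denoted by $f$.
\begin{itemize}
\item[(a)] $U\in C^3_b$, $V>0$, $c=\int f(U)$, and $1-U\asymp(1+|y|)^{-1-p}$ for $y\le0$.
\item[(b)] Assume that $f(U)\le CY^{-1-p}$, which always holds for $f^{(n)}$ and when $r>0$. Then $V\le C(1+|y|)^{-1-p}$ and, as $y\to+\infty$,
\begin{equation}\label{Vexp}
cV=f(U)+\kappa y^{-1-p}+O(y^{-1-2p}).
\end{equation}
Moreover $y^pU$ tends to a positive zero of $\Gamma(A):=cpA-\kappa-rA^\gamma$.
\end{itemize}
\end{claim}

\begin{proof}
(a) Let $F=f(U)$. The identity $U=G_m*(mU+F)$ gives the regularity, and its derivative gives $V>0$ when $m$ is large. We also have $1-U=G_m*(m(1-U)-F)$. For small $m$, the function $m(1-U)-F$ is at most $m\mathbf 1_{y>0}$. For large $m$, it is at least $\mathbf 1_{y>0}$. So \eqref{Gm} gives the behaviour of $1-U$. Integrating \eqref{tw} over $(y,\infty)$, we find
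\begin{equation}\label{int}
cU(y)=\int_y^\infty F+\int_0^\infty J(\xi)\Big(\int_{y-\xi}^yU-\int_y^{y+\xi}U\Big)d\xi\ \ge\ \int_y^\infty F .
\end{equation}
Thus $F\in L^1$. By \eqref{rep}, $V=G_0*F$, and so $c=\int F$.

(b) Suppose first that $r>0$, and let $I(y)=\int_y^\infty F$. By \eqref{int}, $-I'\ge c_1U^\gamma\ge c_1I^\gamma$ for $y\ge0$. Hence $I\le Cy^{-p}$ and $yU(y)^\gamma\le CI(y/2)\le Cy^{-p}$. So the assumption holds.

Under the assumption, $F\le C(1+|y|)^{-1-p}$ on $\R$, and $V=G_0*F$ obeys the same bound. Therefore $U\le CY^{-p}$ and $|F'|\le CY^{-2-p}$. We split $V(y)=\int G_0(y-y')F(y')\,dy'$ into three parts and use \eqref{G0}. Up to errors $O(y^{-1-2p})$, the part $|y-y'|<y/2$ gives $F(y)/c$, the part $|y'|<y/2$ gives $G_0(y)\int F=\kappa y^{-1-p}/c$, and the rest gives $0$. This is \eqref{Vexp}.

In the variable $z=\ln y$, the bounded function $A=y^pU$ then satisfies
\begin{equation}\label{ode}
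cA'=\Gamma(A)+O(e^{-\nu z}),
\end{equation}
with $\nu=p$ if $\beta=\gamma$. For large $z$, a level at which $\Gamma\ne0$ can be crossed in one direction only. So $A$ converges to a zero of $\Gamma$, and $\Gamma(0)<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pfront}, existence and tails]
Mellet, Roquejoffre and Sire \cite{MRS} proved that, for $s>\frac12$, an ignition nonlinearity with $f'(1)<0$ has a monotone front of positive speed. Let $(c_n,U_n)$ be such a front for $f^{(n)}$. By Claim \ref{ctail}, $y^pU_n\to\kappa/(pc_n)$. The $U_n$ are bounded in $C^2_b$, since the bound on $\|G_m'\|_{L^1}$ does not depend on the speed. Hence $c_n=\int f^{(n)}(U_n)\ge c_1$.

We next use a sliding argument. Let $A>\kappa/(pc_n)$. For large $\tau$ we have $U_n\le\Psi_A(\cdot-\tau)$, and the smallest such $\tau$ is finite. The choice of $A$ rules out a contact at $+\infty$. So for this $\tau$ the two functions touch at some $y_*>\tau$, and there
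\begin{equation}\label{slide}
\Psi_A(y_*-\tau)=U_n(y_*)<1,\qquad\big(c_n\Psi_A'+L\Psi_A+f(\Psi_A)\big)(y_*-\tau)\ge0 .
\end{equation}
With $A=1$, this contradicts \eqref{barrier} if $c_n$ is large. So $c_n$ is bounded. Along a subsequence, $(c_n,U_n)$ converges to a solution $(c,U)$ of the equation in \eqref{tw}, with $c>0$ and $U(0)=\frac12$. The limits $U(\pm\infty)$ are zeros of $f$, so $(c,U)$ is a front. We set $c_*:=c$.

\emph{Case $c>c_\flat$.} Here $\Gamma'(a)=c\delta>0$. Take $A>a$ close to $a$, so that $\Gamma(A)>0$. By \eqref{barrier}, there is $\theta>0$ such that \eqref{slide} forces $U_n(y_*)\ge\theta$ for large $n$. Choose $y_1$ with $U(y_1)<\theta$. Then $\tau<y_*<y_1$ for large $n$, and in the limit $U\le\Psi_A(\cdot-y_1)$. So Claim \ref{ctail}(b) applies, and $y^pU\to a$. By \eqref{ode}, $(y^pU-a)_z=(\delta+o(1))(y^pU-a)+O(e^{-\nu z})$. Integration from $+\infty$ gives $y^pU-a=O(y^{-\nu})$.

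\emph{Case $c\le c_\flat$.} Here $r>0$, so Claim \ref{ctail}(b) applies and $\Gamma$ has a zero. Therefore $c=c_\flat$, the zero $a$ is double, and
\begin{equation}\label{double}
ra^\gamma=\kappa p,\qquad cpa=\kappa(1+p),\qquad r\gamma a^{1/p}=cp,\qquad\Gamma''(a)=-c/a .
\end{equation}
Write $U=ay^{-p}(1+2q(z))$. Then $q\to0$, and \eqref{ode} becomes $q'=-q^2+O(|q|^3)+O(e^{-pz})$. For large $z$, the regions $\{q\ge e^{-pz/4}\}$ and $\{q\le-e^{-pz/4}\}$ are invariant. If $q$ enters one of them, then $(1/q)'=1+O(q)$ from there on, so $zq\to1$. This is the pulled case. Otherwise $|q|\le e^{-pz/4}$ for large $z$, which is the borderline case with $\nu=p/4$.
\end{proof}

From now on $c=c_*$, and $\cL\phi:=c\phi'+L\phi+f'(U)\phi$. Note that $\cL V=0$ and $U\asymp Y^{-p}$.

\section{Position of the super level sets in the pushed case}\label{s4}

We prove Theorem \ref{t1} in four steps. We take $\nu<\min\{\delta,1-\delta\}$. By Section \ref{s3} and \eqref{fexp},
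\begin{equation}\label{Uexp}
U=aY^{-p}+O(Y^{-p-\nu}),\qquad f'(U)=c\mu Y^{-1}+O(Y^{-1-\nu}).
\end{equation}
Let $\Theta_\alpha:=Y^{-\mu-\alpha}$. Since $L\Theta_\alpha=O((1+|y|)^{-1-p})$ and $p=\mu+\delta$, we have $\cL\Theta_0=O(\Theta_\nu/Y)$. For $0<\alpha<\delta$, we have $-\cL\Theta_\alpha\sim c\alpha\Theta_\alpha/Y$ at $+\infty$ and $-\cL\Theta_\alpha\to|f'(1)|$ at $-\infty$. Hence
\begin{equation}\label{Theta}
-\cL\Theta_\alpha\ge c_1\Theta_\alpha/Y\quad\text{outside a compact interval.}
\end{equation}

\medskip
\noindent{\bf Step one.} We solve the linearised equation.

\begin{claim}\label{ccorr}
There are $\chi>0$ and $\Phi\in C^2_b$ such that $\cL\Phi=\chi V$,
\[
\Phi=Y^{-\mu}+O(Y^{-\mu-\nu}),\qquad|\Phi'|\le CY^{-1-\mu},\qquad |\Phi|+|\Phi'|\le C(1+|y|)^{-1-p}\ \text{ for }y\le0 .
\]
\end{claim}

\begin{proof}
By \eqref{Theta} we can choose a smooth $\vartheta\ge0$, positive exactly in the interior of a compact interval $I$, such that $\cL_0:=\cL-\vartheta$ satisfies $-\cL_0\Theta_\alpha\ge c_1\Theta_\alpha/Y$ on $\R$ for $\alpha=\nu$ and $\alpha=\nu/2$. For large $m$, the operator $\cT\phi:=G_m*((m+f'(U)-\vartheta)\phi)$ is positive, and $\phi=\cT\phi+G_m*(-\cL_0\phi)$ for all $\phi\in C_b^2$. For both values of $\alpha$ it follows that
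\[
\cT\Theta_\alpha+c_1G_m*(\Theta_\alpha/Y)\le\Theta_\alpha,\qquad\text{and hence}\qquad\cT\Theta_\alpha\le(1-c_1/Y)\Theta_\alpha .
\]
This has two consequences.

First, if $|F|\le C\Theta_\nu/Y$, the series $\cG F:=\sum_{n\ge0}\cT^n(G_m*F)$ converges and $|\cG F|+|(\cG F)'|\le C\Theta_\nu$. If $F$ is also Lipschitz, then $\cG F\in C_b^2$ and $-\cL_0\cG F=F$.

Second, if $\phi$ is bounded, $\phi\ge\cT\phi$, and the negative part $\phi_-$ is $o(\Theta_{\nu/2})$ at $+\infty$, then $\phi\ge0$. Indeed, let $\tau=\sup\phi_-/\Theta_{\nu/2}$. Then $\phi_-/\Theta_{\nu/2}\le\tau(1-c_1/Y)$ everywhere, and this ratio tends to $0$ at $+\infty$. So $\tau=0$.

Since $-\cL_0V=\vartheta V$, the second consequence gives $V=\cG(\vartheta V)$. The operator $\mathcal C\phi:=\cG(\vartheta\phi)$ is compact and strongly positive on $C(I)$, and $\mathcal CV=V>0$. By the Krein--Rutman theorem and the Fredholm alternative, the range of $\mathrm{Id}-\mathcal C$ is the kernel of a nonzero positive measure $\mathfrak m$.

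The function $\Phi_0:=\Theta_0+\cG(\cL_0\Theta_0)$ solves $\cL_0\Phi_0=0$ and is positive near $+\infty$. So $\Phi_0\ge0$, and then $\Phi_0=\cT\Phi_0>0$. Put
\[
\chi:=\langle\mathfrak m,\mathcal C\Phi_0\rangle\big/\langle\mathfrak m,\cG V\rangle>0 .
\]
We can solve $\psi=\cG(\vartheta\psi+\vartheta\Phi_0-\chi V)$ on $I$, and this formula extends $\psi$ to $\R$. Then $\Phi:=\Phi_0+\psi$ satisfies $\cL\Phi=\chi V$ and $\Phi=\Theta_0+O(\Theta_\nu)$.

With $m=|f'(1)|$ we have $\Phi=G_m*((f'(U)-f'(1))\Phi-\chi V)$. This gives the bounds for $y\le0$. Finally, $f'(U)\Phi-\chi V=O((1+|y|)^{-1-\alpha})$, with $\alpha=\mu$ if $\mu>0$ and $\alpha=\nu$ if $\mu=0$. So \eqref{rep} gives the bound on $\Phi'$.
\end{proof}

\noindent{\bf Step two.} We study the far field. Let
\[
B(\zeta):=\zeta^\mu(a\zeta^{-p}-H(\zeta)),\qquad\mathfrak q(d):=r\big((a-d)^\gamma-a^\gamma+\gamma a^{\gamma-1}d\big).
\]

\begin{claim}\label{cout}
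The solution of \eqref{H} exists on $(0,1]$, and $0\le H<a\zeta^{-p}$. We have
\begin{equation}\label{B}
cB'=\zeta^{-1-\delta}\mathfrak q(\zeta^\delta B)-\zeta^\mu D,\qquad B(1)=a .
\end{equation}
The limit $b=B(0^+)$ exists and is positive, and $|B-b|+\zeta|B'|+\zeta^2|B''|\le C\zeta^\nu$.
\end{claim}

\begin{proof}
The function $a\zeta^{-p}$ solves the equation in \eqref{H} with $S$ replaced by $\kappa\zeta^{-1-p}\ge S$. This gives the first assertion, and subtracting the two equations gives \eqref{B}. On $[0,a]$ we have $0\le\mathfrak q(d)\le Cd^2$ and $|\mathfrak q'(d)|\le Cd$. By Lemma \ref{lcurv}, $\zeta^\mu D\le C\zeta^{-\delta}$. Thus $B'\ge-C\zeta^{-\delta}$, so $B$ is bounded above. Then $B'\le C\zeta^{\delta-1}B$, so $B\ge c_1$. Hence $|B'|\le C(\zeta^{\delta-1}+\zeta^{-\delta})$. Differentiating \eqref{B} gives $|B''|\le C(\zeta^{\delta-2}+\zeta^{-1-\delta})$.
\end{proof}

If $r=0$, then $\mu=0$, $a=\kappa/(cp)$ and $cB'=-D$. This gives the value of $b$ stated in Theorem \ref{t1}.

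\medskip
\noindent{\bf Step three.} We construct a supersolution $w^+$ and a subsolution $w^-$. Let $\eps>0$ be small compared with $\nu$, and let $M$ be large. For each sign, put
\begin{gather*}
X=X^\pm(t):=ct-K_*t^{1-\delta}\pm\frac{M\,t^{1-\delta-\eps}}{1-\delta-\eps},\qquad y:=\varrho-X,\qquad\ell:=X+Y(y),\qquad\zeta:=Y/\ell,\\
h:=\ell^{-\delta}B(\zeta),\qquad\sigma:=\ell^{-\delta-\eps},\qquad\Theta:=\Theta_\eps,\qquad w^\pm:=U(y)-h\,\Phi(y)\pm\sigma\,\Theta(y).
\end{gather*}
Then $X'=c-\chi b(ct)^{-\delta}\pm Mt^{-\delta-\eps}$ and $\zeta\asymp\min\{1,Y/t\}$. For $y\ge2$ we have $\ell=\varrho$. We may assume that $c_0<c/2$ in Lemma \ref{lrough}.

\begin{claim}\label{cmain}
For suitable $\eps$, $M$ and $T_0$, we have $\pm\cP[w^\pm]\ge0$ whenever $t\ge T_0$, $\varrho>c_0t$ and $y\le t^2$.
\end{claim}

\begin{proof}
We measure errors with the weight $\Omega:=\ell^{-\delta}Y^{-1-\mu}=\zeta^\delta Y^{-1-p}$. The derivative $\partial_t$ is taken at fixed $x$, and $L$ acts in $y$. Let
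\[
[L,h]\Phi:=L(h\Phi)-hL\Phi,\qquad\mathcal R:=f(U-h\Phi)-f(U)+f'(U)h\Phi .
\]
The equations for $U$ and $\Phi$ give
\begin{equation}\label{res}
\cP[w^\pm]=(X'-c+\chi h)V+(X'-c)h\Phi'+[L,h]\Phi-\big(\Phi\,\partial_th+\mathcal R+\cE[w^\pm]\big)\pm\mathcal M .
\end{equation}
Here, for some $\bar u$ between $U-h\Phi$ and $w^\pm$,
\[
\mathcal M=-\sigma\cL\Theta+\Theta\,\partial_t\sigma-(X'-c)\sigma\Theta'-[L,\sigma]\Theta-\sigma\Theta\big(f'(\bar u)-f'(U)\big).
\]

\emph{The first three terms.} By Claim \ref{cout},
\[
\big|\partial_y^j\big(h-b(ct)^{-\delta}\big)\big|\le Ct^{-\delta}\zeta^\nu Y^{-j},\qquad j=0,1,2 .
\]
We have $[L,h]\Phi={\rm P.V.}\int J(\xi)(h(y+\xi)-h(y))\Phi(y+\xi)\,d\xi$. For $|\xi|\le Y/2$ we use Taylor's formula, together with $|\Phi|\le C$ and $|\Phi'|\le C/Y$. For $|\xi|>Y/2$ we use $\zeta(y+\xi)\le C\zeta(y)|\xi|/Y$. This gives $|[L,h]\Phi|\le Ct^{-\delta}\zeta^\nu Y^{-1-p}$. Since $\zeta\ge c_1/t$ and $\nu<\delta$, we have $t^{-\delta}\zeta^\nu Y^{-1-p}\le Ct^{-\nu}\Omega$. Also $(X'-c)h\Phi'=O(t^{-\delta}\Omega)$. So the first three terms of \eqref{res} add up to
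\[
\pm Mt^{-\delta-\eps}V+O(t^{-\nu}\Omega).
\]

\emph{The bracket, for $Y\le\sqrt t$.} We have $|\partial_t\zeta|\le C/\ell$, so $\Phi\,\partial_th=O(\zeta^\nu\Omega)$. By \eqref{fexp}, $|\mathcal R|\le Ch^2\Phi^2Y^{p-1}\le C\zeta^\delta\Omega$. Since $|\partial_yw^\pm|\le C(1+|y|)^{-1-p}$ on $\R$, \eqref{Erough} gives $\cE[w^\pm]=O(\zeta^{1-\delta}\Omega)$. As $\zeta\le Ct^{-1/2}$, the bracket is $O(t^{-\nu/2}\Omega)$.

\emph{The bracket, for $Y\ge\sqrt t$.} Now $\ell=\varrho$ and $\partial_th=-X'\ell^{-1-\delta}B'(\zeta)$. Hence
\[
\Phi\,\partial_th=-c\,\ell^{-1-p}\zeta^{-\mu}B'(\zeta)+O\big((y^{-\nu}+t^{-\delta})\Omega\big).
\]
Next, $\mathcal R=h\Phi\int_0^1(f'(U)-f'(U-\tau h\Phi))\,d\tau$, where $U=y^{-p}(a+O(y^{-\nu}))$ and $h\Phi=y^{-p}\zeta^\delta B\,(1+O(y^{-\nu}))$. By \eqref{fexp},
\[
\mathcal R=y^{-1-p}\mathfrak q(\zeta^\delta B)+O(y^{-\nu}\Omega).
\]
Finally, we put $R=X+y'$ in \eqref{E} and use Lemma \ref{lcurv}. The range $|y'|>y/2$ contributes $O(\varrho^{-1}y^{-2p})$. In the range $|y'|\le y/2$, replacing $\cK(\varrho,X+y')$ by $\cK(\varrho,X)$ costs $O(\varrho^{-1}y^{-2p})$. The integral of $\partial_yw^\pm$ over this range is $-1+O(y^{-p}+t^{-\delta})$. Since $\varrho^{-1}y^{-p}\le\Omega$, we get
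\[
\cE[w^\pm]=-\ell^{-1-p}D(\zeta)+O\big((y^{-p}+t^{-\delta})\Omega\big).
\]
The three main terms cancel by \eqref{B}. So the bracket is again $O(t^{-\nu/2}\Omega)$.

\emph{The term $\mathcal M$.} The derivative $\partial_t\sigma$ vanishes for $y\ge2$ and is $O(\sigma/t)$ elsewhere. As above, $[L,\sigma]\Theta=O(t^{-\nu}\Omega)$. By \eqref{fexp}, $f'(\bar u)-f'(U-h\Phi)=O(t^{-\eps}/Y)$. For large $y$ we have $h\Phi\ge0$, so $f'(U-h\Phi)\le f'(U)$ by convexity. Where $Y$ is bounded, these two quantities differ by $O(t^{-\delta})$. With \eqref{Theta}, we obtain a compact interval $I_1$ and constants $c_1,C_1$, all independent of $M$, such that for large $t$
\[
\mathcal M\ge c_1\sigma\Theta/Y-C_1t^{-\delta-\eps}\mathbf 1_{I_1}(y)-O(t^{-\nu}\Omega).
\]

We choose $M$ with $M\min_{I_1}V\ge C_1$. For $y\le t^2$ we have $\sigma\Theta/Y=(\ell Y)^{-\eps}\Omega\ge c_1t^{-4\eps}\Omega$. If $\eps<\nu/8$, this dominates all the errors for large $t$.
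\end{proof}

\noindent{\bf Step four.} We compare $u$ with $w^\pm$. Increasing $T_0$ if necessary, we have the following for $t\ge T_0$.

If $\varrho\le c_0t$, then $y\le-ct/3$, so $w^\pm=1\pm\sigma+O(t^{-1-p})$ with $\sigma\asymp t^{-\delta-\eps}$. Hence $w^+\ge1$. By Lemma \ref{lrough}(a), $w^-(t,x)\le u(t+T_1,x)$ for every $T_1\ge0$.

For $y\ge2$ we have
\begin{equation}\label{far}
U-h\Phi=\ell^{-p}H(\zeta)+O(y^{-p-\nu}).
\end{equation}
If $y\ge t^2$, then $0\le H(\zeta)\le C(1-\zeta)\le Ct/y$ and $\sigma\Theta\ge c_1y^{-p-2\eps}$. Hence $w^-\le0$ and $w^+\ge c_1y^{-p-2\eps}$. By Lemma \ref{lrough}(b), $w^+(t,x)\ge u(t-T_0,x)$ there.

It remains to consider $t=T_0$. Fix a small $\theta>0$. Where $Y\le\theta t$, we have $h|\Phi|\le C\theta^\delta Y^{-p}\le U$. Where $Y\ge\theta t$, the error in \eqref{far} is at most $\sigma\Theta$. So $w^+\ge0$ everywhere. Since $c_0T_0\ge R_0$, it follows that $w^+(T_0,\cdot)\ge u_0$.

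For $y\le0$ we have $h|\Phi|\le1-U$, by Claims \ref{ctail} and \ref{ccorr}. For $y\ge0$ we have $w^-\le\frac12+Ct^{-\delta}$. Thus $\sup w^-(T_0,\cdot)<1$, and $w^-(T_0,\cdot)\le0$ for large $\varrho$. By Lemma \ref{lrough}(a), $w^-(T_0,\cdot)\le u(T_0+T_1,\cdot)$ for some $T_1$.

Lemma \ref{lcomp} now applies on every bounded time interval and gives
\[
w^-(t,x)\le u(t+T_1,x),\qquad u(t-T_0,x)\le w^+(t,x)\qquad(t\ge T_0).
\]
Since $w^\pm-U(\varrho-X^\pm)\to0$ uniformly, we get $X^-(t-T_1)-C\le x_\lambda^\pm(t)\le X^+(t+T_0)+C$ for large $t$. This proves Theorem \ref{t1}.\qed

\section{Upper and lower bounds on the super level sets near the threshold}\label{s5}

In this section $f=f_\gamma$, and $c,U,a,\cL$ refer to this nonlinearity. The solution for $f_{\beta_T}$ is denoted by $u_T$, and $\omega:=1/\ln T$. We fix a small $\eta\in(0,\frac18)$ with $(1+\eta)(1+p)<2$. All constants are independent of $T$, which is large.

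\subsection{Traveling barriers}

\begin{lemma}\label{lbar}
Assume that $(\gamma-\beta_T)\ln T$ is bounded and that $c_T$ has a positive finite limit. Let $W=W_T$ be continuous, and $C^2$ except for at most one corner, with $|W'|\le C(1+|y|)^{-1-p}$. Set $\cN[W]:=c_TW'+LW+f_{\beta_T}(W)$.
\begin{itemize}
\item[(a)] Suppose that the corner is concave, that $W\asymp Y^{-p}$, that $W\ge1$ for $y\le-\omega^{-2}$, and that $\cN[W]\le-c_1\omega^2Y^{-1-p}$ for $y\le T^{1+\eta}$. Then $x^+_\lambda(T)\le c_TT+O(\omega^{-2})$.
\item[(b)] Suppose that the corner is convex, that $W\le1-c_1\omega^2$, that $W>\lambda$ for $y\le-C$, that $W\le0$ for $y\ge T^{1-\eta}$, and that $\cN[W]\ge c_1\omega^2Y^{-1-p}$ where $W>0$. Then $x_\lambda^-(T)\ge c_TT-O(\omega^3T)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Treating $u\ge T^{-2}$ and $u\le T^{-2}$ separately, we see that $f_{\beta_T}(u)\le Cu^\gamma+CT^{-4}$ on $[0,1]$. So Lemma \ref{lrough}(b) applies to $u_T-tT^{-3}$ for $t\le T$. It gives $u_T\le CT\varrho^{-1-p}+T^{-2}$ for $\varrho\ge CT$. Let
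\[
w:=W(y)+T^{-2},\qquad y:=x\cdot e-c_Tt-R_0-\omega^{-2},
\]
with $e$ as in the proof of Lemma \ref{lrough}. Then $u_T\le w$ at $t=0$, for $y\le-\omega^{-2}$, and for $y\ge T^{1+\eta}$. Elsewhere $w$ is a supersolution, because $T^{-2}=o(\omega^2T^{-(1+\eta)(1+p)})$. Lemma \ref{lcomp} gives $u_T\le w$ up to time $T$.

(b) There is $\beta_0>\gamma$ for which Assumption \ref{a2} still holds. This is clear in case (F). In case (L), let $B_R$ be the ball given by \cite{ZZ} for $f_{\gamma+1}$ and $\theta=\frac12$. The solution for $f_\gamma$ exceeds $\frac34$ on $B_R$ at some time, and we conclude by continuous dependence on $\beta$. Since $f_{\beta_T}\ge f_{\beta_0}$, Lemma \ref{lrough}(a) holds for $u_T$ uniformly in $T$.

Let $T_0=\omega^3T$ and
\[
w:=W(y),\qquad y:=\varrho-c_T(t-T_0)-c_0T_0/2,\qquad T_0\le t\le T .
\]
Then $w\le u_T$ for $\varrho\le c_0t$. The same holds at $t=T_0$, since $T^{1-\eta}\le c_0T_0/2$. Where $\varrho>c_0t$ and $w>0$, \eqref{Erough} gives
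\[
|\cE[w]|\le CT_0^{-1}Y^{-p}\le C\omega^{-3}T^{-\eta}Y^{-1-p}=o(\omega^2Y^{-1-p}).
\]
So $w$ is a subsolution there. Lemma \ref{lcomp} gives $w\le u_T$ at time $T$.
\end{proof}

\subsection{Proof of Theorem \ref{t2} and of Theorem \ref{t3}(ii)}

Theorem \ref{t2} is the case $\beta_T=\gamma$, $\varkappa=0$ of Theorem \ref{t3}(ii), so we prove the latter. Recall \eqref{double}, and that $U=ay^{-p}(1+2q(z))$ with $z=\ln y$. Let $Q(Z)=1/Z$ in the pulled case and $Q=0$ in the borderline case. In both cases $q-Q(z)=o(1/z)$ and $Q(z)=\omega Q(\omega z)$. By \eqref{Vexp}, $V\sim pay^{-1-p}$.

\medskip
\noindent{\bf Step one.} We modify the tail of $U$. Let $(\Lambda_l,\varphi_l)$ be the principal eigenpair of \eqref{airy} on $(0,l)$ instead of $(0,1)$. Then $K_l:=Q-\varphi_l'/\varphi_l$ is smooth on $[0,l)$, vanishes at $0$, tends to $+\infty$ at $l$, and solves
\begin{equation}\label{ric}
K'=\Lambda_l+\mathfrak pZ-2QK+K^2 .
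\end{equation}

\emph{For the upper bound} we take $l=1+2\eta$ and $Z_1=1+\eta$. Let $K$ be a smooth compactly supported function on $[0,\infty)$ which equals $K_l$ on $[0,Z_1]$. We set $k(z):=\omega K(\omega z)$.

\emph{For the lower bound} we take $l=1-2\eta$. Let $A_0$ be a large constant, so large in particular that the right side of \eqref{ric} exceeds $\frac p4K^2$ for $K\ge A_0$ and $Z\in[\frac12,1]$. Choose $\frac12<Z_0<Z_1<l$ with $K_l(Z_0)\ge A_0$. Let $K=K_l$ on $[0,Z_0]$. Beyond $Z_0$, let $K$ solve the equation whose right side passes, by a smooth convex combination on $[Z_0,Z_1]$, from that of \eqref{ric} to $\frac p4K^2$. Then:
\begin{itemize}
\item on $[0,Z_1]$, $K$ satisfies \eqref{ric} with $\le$ in place of $=$;
\item beyond $Z_1$, we have $K\ge A_0$ and $K'=\frac p4K^2$;
\item $K$ blows up before $l+4/(pA_0)\le1-\eta$.
\end{itemize}
We set $k(z):=\mathfrak c(\omega K(\omega z))$, and $k:=1$ after the blow-up. Here $\mathfrak c$ is smooth and nondecreasing, with $\mathfrak c(\tau)=\tau$ for $\tau\le\frac34$ and $\mathfrak c(\tau)=1$ for $\tau\ge\frac54$.

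Below, the upper sign refers to the upper bound and the lower sign to the lower bound. We put
\[
c_T:=c-\frac{2c}p(\Lambda_l\mp\eta)\omega^2,\qquad\psi:=2aY^{-p}k(\ln Y),\qquad W_0:=U-\psi .
\]
For $\omega z\le Z_1$ we have $|k|\le C\omega^2z$ and $|k'|+|k''|\le C\omega^2$. Moreover $k,k',k''$ are bounded on $[0,\infty)$. Hence $|k^{(j)}(z)|\le C\omega^2e^{pz/2}$ for all $z\ge0$ and $j\le2$. By \eqref{sym},
\begin{equation}\label{Lpsi}
|L\psi|\le C\omega^2(1+|y|)^{-1-3p/2}.
\end{equation}
We call $y$ \emph{relevant} if $y\le T^{1+\eta}$ for the upper bound, and if $k(\ln Y)<\frac34$ for the lower bound.

\begin{claim}\label{cric}
There are $R$ and $c_2>0$ such that, for large $T$,
\begin{align*}
\mp\cN[W_0]&\ge c_2(\omega^2+k^2)\,y^{-1-p}&&\text{for relevant }y\ge R,\\
|\cN[W_0]|&\le C\omega^2\big((1+|y|)^{-1-p}+\omega\big)&&\text{for }y\le R .
\end{align*}
\end{claim}

\begin{proof}
By \eqref{tw},
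\[
\cN[W_0]=(c-c_T)V-c_T\psi'-L\psi+f(U-\psi)-f(U)+(f_{\beta_T}-f)(W_0).
\]
The last term is $O(\omega^3)$, and $\psi=0$ for $y\le0$. So the second estimate holds for any fixed $R$.

For $y\ge2$ we have $\psi'=2ay^{-1-p}(k'-pk)$. We write $o_y(1)$ for a quantity which tends to $0$ as $y\to\infty$, uniformly in $T$. Using \eqref{fexp}, \eqref{double} and \eqref{Lpsi}, we obtain
\begin{equation}\label{key}
\frac{y^{1+p}}{2ac}\cN[W_0]=(\Lambda_l\mp\eta)\omega^2-k'+\Pi+\frac{y^{1+p}}{2ac}(f_{\beta_T}-f)(W_0)+\omega^2\big(o_y(1)+O(|k|+|k'|)\big),
\end{equation}
where
\[
\Pi:=p\int_0^k\big(1-(1+2q-2\tau)_+^{1/p}\big)d\tau=k^2-2qk+O\big(|k|(q^2+k^2)\big).
\]
For $W_0>0$ we have $(f_{\beta_T}-f)(W_0)=f(W_0)(W_0^{\beta_T-\gamma}-1)$. Since $W_0\le Cy^{-p}$ and $y\le T^2$, this is $O(\omega^2y^{-1-p})$.

Suppose that $\omega z\le Z_1$. Then $W_0=ay^{-p}(1+o_y(1)+O(\omega))$. By \eqref{double}, the term containing $f_{\beta_T}-f$ in \eqref{key} equals $\omega^2(\mathfrak p\,\omega z+o_y(1)+o(1))$. Since $|k|\le C\omega^2z\le C\omega$, we also have $\Pi=k^2-2Q(z)k+\omega^2(o_y(1)+O(\omega))$. By \eqref{ric},
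\[
k'\le\omega^2(\Lambda_l+\mathfrak p\,\omega z)-2Q(z)k+k^2,
\]
with equality for the upper bound. Hence $\mp y^{1+p}\cN[W_0]\ge ac\,\eta\,\omega^2$ for $y\ge R$, if $R$ and $T$ are large. As $k^2\le C\omega^2$, this is the first estimate.

The range $\omega z\ge Z_1$ concerns the lower bound only. There $A_0\omega\le k<\frac34$, $k'=\frac p4k^2$ and $|q|\le C\omega$. Since $1-(1-2\tau)_+^{1/p}\ge\tau$ on $[0,1]$, we have $\Pi\ge\frac p2k^2-C|q|k$. So the right side of \eqref{key} is at least $\frac p4k^2-C\omega k-C\omega^2$ for large $T$, with $C$ independent of $A_0$. This exceeds $\frac p8k^2$ if $A_0$ is large.
\end{proof}

\noindent{\bf Step two.} We correct the sign for $y\le R$. The correction is placed in the tail, and it acts on the bulk through the long jumps. Let
\[
\Xi(y):=y^{-p}\big(1-(R_1/y)^{p/8}\big)\ \text{ for }y\ge R_1,\qquad\Xi(y):=0\ \text{ for }y\le R_1 .
\]
This function has a convex corner at $R_1$. For $y<R_1$, $\cL\Xi=L\Xi$ is positive and increasing.

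Let $y>R_1$. On $[y/2,3y/2]$, $\Xi$ lies above the smooth function given by its first formula, and $\Xi\ge0$ elsewhere. So $L\Xi\ge-Cy^{-1-2p}$, with $C$ independent of $R_1$. In both the pulled and the borderline case, $f'(U)\ge cp/y-Cy^{-1-p/4}$. Therefore
\[
\cL\Xi\ge y^{-1-p}\Big(\frac{cp}8(R_1/y)^{p/8}-Cy^{-p/4}\Big).
\]
We fix $R_1$ so large that this is positive. Then $\cL\Xi$ has a positive lower bound on every bounded subset of $\R\setminus\{R_1\}$.

We also use $\cL U=f'(U)U-f(U)$. It tends to $f'(1)<0$ at $-\infty$, and $|\cL U|\le C_1Y^{-1-p}$. With $\eta':=c_2/(2C_1)$ and a constant $M$ to be chosen, we define
\[
W:=W_0\pm\omega^2(\eta'U-M\Xi).
\]
For relevant $y$ and $\bar u$ between $W_0$ and $W$, \eqref{fexp} gives $f'(\bar u)-f'(U)=O((|k|+\omega^2)/Y)$. Also $f_{\beta_T}'(\bar u)-f'(\bar u)=o(1/Y)$. Hence, for fixed $M$,
\[
\mp\cN[W]=\mp\cN[W_0]+\omega^2\big(M\cL\Xi-\eta'\cL U\big)+o\big((\omega^2+k^2)Y^{-1-p}\big).
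\]
We now apply Claim \ref{cric} in three regions. For relevant $y\ge R$, the first term dominates, by the choice of $\eta'$. For $y\le-R_2$, with $R_2$ large and independent of $M$, the term $-\eta'\omega^2\cL U$ dominates. On $[-R_2,R]$, the term $M\omega^2\cL\Xi$ dominates once $M$ is large. Thus $\mp\cN[W]\ge c_1\omega^2Y^{-1-p}$ for all relevant $y\ne R_1$.

\medskip
\noindent{\bf Step three.} We check the other hypotheses of Lemma \ref{lbar}. In both cases the corner has the required type and $|W'|\le C(1+|y|)^{-1-p}$.

For the upper bound, $|k|\le C\omega$ gives $W\asymp Y^{-p}$. For $y\le-\omega^{-2}$ we have $W\ge(1+\eta'\omega^2)(1-C\omega^{2+2p})\ge1$.

For the lower bound, $W=(1-\eta'\omega^2)U$ for $y\le0$, and $W\le\frac12+O(\omega)$ for $y\ge0$. Where $k\ge\frac34$, and in particular for $y\ge T^{1-\eta}$, we have $W=ay^{-p}(1-2k+o(1))<0$.

Lemma \ref{lbar} therefore gives
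\[
cT-\frac{2c}p(\Lambda_{1-2\eta}+\eta)\omega^2T-O(\omega^3T)\le x^\pm_\lambda(T)\le cT-\frac{2c}p(\Lambda_{1+2\eta}-\eta)\omega^2T+O(\omega^{-2}).
\]
Since $\Lambda_l\to\Lambda(\varkappa)$ as $l\to1$, we conclude by letting $\eta\to0$.\qed

\subsection{Proof of Theorem \ref{t3}(i)}

Passing to a subsequence, we may assume that $(\gamma-\beta_T)\ln T\to\varkappa\ge0$. Set
\[
\tilde r:=re^{p\varkappa},\qquad\tilde c:=\min_{A>0}\frac{\kappa+\tilde rA^\gamma}{pA}=c_\flat e^{\frac{p^2\varkappa}{1+p}}=\lim c_\flat T^{\frac{\beta_T}{2s(\beta_T-1)}-1},
\]
and let $\tilde a$ be the minimiser. We must show that $x^\pm_\lambda(T)/T\to\max\{c,\tilde c\}$. We use Lemma \ref{lbar} with a constant speed $c_T=c'$, and write $\Gamma(A;\rho):=c'pA-\kappa-\rho A^\gamma$. For bounded $A\ge0$ and $y\le T^2$,
\begin{equation}\label{reff}
y^{1+p}f_{\beta_T}(Ay^{-p})=ry^{p(\gamma-\beta_T)}A^\gamma+o(1)\qquad\text{as }y,T\to\infty .
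\end{equation}

\emph{Upper bound.} Let $c'>\max\{c,\tilde c\}$. Then $\Gamma(a;r)>0$ and $\Gamma(\tilde a;r)\ge\Gamma(\tilde a;\tilde r)>0$. By concavity, there is $m>0$ such that $\Gamma(\cdot\,;r)\ge3m$ between $a$ and $\tilde a$. We can also arrange that $\Gamma(\tilde a;re^{p\varkappa(1+\eta)})\ge3m$, by taking $m$ and $\eta$ small. Let $k$ be smooth and monotone, equal to $0$ on $(-\infty,0]$ and to $\tilde a-a$ on some $[z_1,\infty)$, with $c'|k'|\le m$. Put
\[
W:=(1+\eta')U+\psi,\qquad\psi:=Y^{-p}k(\ln(Y/R)).
\]
By \eqref{sym}, $|L\psi|\le CR^{-p/2}(1+|y|)^{-1-p}$. By \eqref{Vexp}, $V\sim pay^{-1-p}$ and $LU\sim\kappa y^{-1-p}$. With \eqref{reff}, for $y\le T^{1+\eta}$ we get
\[
y^{1+p}\cN[W]=c'k'-\Gamma\big(a+k;ry^{p(\gamma-\beta_T)}\big)+O(\eta'+R^{-p/2})+o(1)\qquad\text{as }y,T\to\infty.
\]
On $y\le Re^{z_1}$ we have $y^{p(\gamma-\beta_T)}\to1$ as $T\to\infty$, and beyond that point $a+k=\tilde a$. So there is $R_1$, independent of $R$, such that the right side is at most $-m$ for $R_1\le y\le T^{1+\eta}$. This holds once $\eta'$ is small, $R>R_1$ is large, and then $T$ is large. For $y\le R_1$,
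\[
\cN[W]=-(1+\eta')(c'-c)V+\eta'\cL U+O(\eta'^2+R^{-p/2}+\gamma-\beta_T).
\]
This is at most $-c_1\eta'$ for the same order of choices, since $V>0$ and $\cL U(-\infty)<0$. Lemma \ref{lbar}(a) gives $\limsup x^+_\lambda(T)/T\le c'$.

\emph{Lower bound.} Since $f_{\beta_T}\ge f$ on $[0,1]$, Theorems \ref{t1} and \ref{t2} give $\liminf x_\lambda^-(T)/T\ge c$. Now let $0<c'<\tilde c$. We choose $\eta<1-\lambda$ and $m>0$ so small that
\[
\Gamma(A;re^{p\varkappa(1-2\eta)})+\eta\kappa\le-3m\qquad\text{for all }A\ge0 .
\]
Let $W_1(y):=(1-\eta)Y(y/R)^{-p}$. We have $f(W_1)\ge c_1Y(y/R)^{-1-p}$ and $|W_1'|+|LW_1|\le CR^{-1}Y(y/R)^{-1-p}$. So we can fix $R$ such that $\cN[W_1]\ge c_1Y^{-1-p}$.

Put $A_1=(1-\eta)R^p$. Let $k$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $-1$ on some $[z_1,\infty)$, with $c'A_1|k'|\le m$. Define
\[
W:=W_1\,k\big(\ln(Y/T^{1-2\eta})\big).
\]
By \eqref{sym}, $L(W-W_1)=o((1+|y|)^{-1-p})$ as $T\to\infty$. So $\cN[W]\ge c_1Y^{-1-p}$ for $y\le T^{1-2\eta}$. For larger $y$ with $W>0$, we have $LW=((1-\eta)\kappa+o(1))y^{-1-p}$, and \eqref{reff} gives
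\[
y^{1+p}\cN[W]\ge c'A_1k'-\Gamma(A_1k;re^{p\varkappa(1-2\eta)})-\eta\kappa-o(1)\ge m .
\]
Finally $W\le1-\eta$, and $W\le0$ for $y\ge T^{1-\eta}$. Lemma \ref{lbar}(b) gives $\liminf x^-_\lambda(T)/T\ge c'$.\qed

\section{Minimality of the speed and occurrence of the three cases}\label{s6}

We now complete the proof of Proposition \ref{pfront}. Let $W>0$ satisfy $W(-\infty)=1$, $W(+\infty)=0$ and $c'W'+LW+f(W)\le0$, with concave corners allowed. Then $W(x-c't)$ lies above a solution of type (F). By Theorems \ref{t1} and \ref{t2}, $c_*\le c'$. In particular $c_*$ is the minimal speed of fronts. Being the spreading speed, it is nondecreasing in $f$.

Now let $\beta=\gamma$, fix $r>0$, and let $c=c_\flat$ and $a$ be as in \eqref{double}.

\medskip
\noindent\emph{The pulled case.} Let $0<\nu<\min\{p/4,1-p\}$ and $W:=\min\{1,ay_+^{-p}+My_+^{-p-\nu}\}$. As in the proof of \eqref{barrier}, $LW\le(\kappa+CW)y^{-1-p}$ where $W<1$, with $C$ independent of $M$. At such points $y^{p+\nu}\ge M$. Since $cpa>\kappa$, for large $M$ we get
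\[
-cW'-LW\ge y^{-1-p}\big((cp-Cy^{-p})(a+My^{-\nu})-\kappa\big)>0 .
\]
Moreover, by \eqref{double}, as $y\to\infty$,
\[
-cW'-LW-rW^\gamma\ge y^{-1-p}\big(c\nu My^{-\nu}-O(y^{-2\nu})\big)>0 .
\]
So there are $u_1,m_1>0$ with the following property. If $g\le r$ on $[0,u_1]$ and $g\le m_1$ on $[u_1,1]$, then $W$ is a strict supersolution wherever $W<1$. Choose such a $g$ with $g(0)=r$. Then $c_*=c_\flat$.

If the front were borderline, we would have $U=ay^{-p}+O(y^{-5p/4})$. Every translate of $W$ would then lie above $U$ near $+\infty$. Sliding would produce a contact point as in \eqref{slide}, which is impossible. So the front is pulled.

\medskip
\noindent\emph{The pushed case.} Let $g_1\ge0$ be smooth, nonzero and compactly supported in $(0,1)$. Put $f^\tau:=u^\gamma(g+\tau g_1)$, with $g$ as above. For $\tau\ge1$, the functions $f^\tau/\tau$ are uniformly Lipschitz and lie above $u^\gamma g_1$. The argument that gave $c_n\ge c_1$ in Section \ref{s3} gives $c_*(f^\tau/\tau)\ge c_1$. By scaling, $c_*(f^\tau)\ge c_1\tau^{p/(1+p)}$. Hence
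\[
\tau_*:=\sup\{\tau\ge0\,|\,c_*(f^\tau)=c_\flat\}<\infty ,
\]
and the front is pushed for $\tau>\tau_*$.

\medskip
\noindent\emph{The borderline case.} By compactness of normalised fronts of speed $c_\flat$, we have $c_*(f^{\tau_*})=c_\flat$. Suppose that the front $U$ for $f=f^{\tau_*}$ is pulled. Then $f'(U)=\frac{cp}y+\frac{2c+o(1)}{y\ln y}$. Let $\tilde\Xi:=(\ln y)^{-3/2}\,\Xi$ for $y\ge R_1$ and $\tilde\Xi:=0$ elsewhere, with $\Xi$ as in Section \ref{s5}. For large $R_1$, the computation made there gives $\cL\tilde\Xi>0$ for $y<R_1$, and
\[
\cL\tilde\Xi\ge\frac{cp}{16}\,\frac{(R_1/y)^{p/8}}{y^{1+p}(\ln y)^{3/2}}+\frac c4\,\frac{\tilde\Xi}{y\ln y}\qquad\text{for }y>R_1 .
\]
For small $\eps>0$, the function $W:=U-\eps\tilde\Xi$ is positive and has a concave corner. By \eqref{fexp},
\[
cW'+LW+f(W)\le-\eps\cL\tilde\Xi+C\eps^2\tilde\Xi^2Y^{p-1}\le-\tfrac\eps2\cL\tilde\Xi .
\]
The right side is bounded away from $0$ on the bounded set where $g_1(W)\ne0$. So $W$ remains a supersolution for $f^\tau$ when $\tau$ is slightly larger than $\tau_*$. This contradicts the definition of $\tau_*$. Hence the front for $f^{\tau_*}$ is borderline.\qed

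\end{document}
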